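# Simplified-Model Constraints without a Cross-Section Cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** SModelS tests a new-physics model by listing its cascade decays, compressing them and matching them to a database of LHC results. The list is truncated by a minimum weight. For the general topologies introduced in version 3, we show that a model can require a list of doubly exponential length, and that the truncation can remove its entire signal. We then give an algorithm which needs neither the list nor the cut. For a fixed database, it computes the exact matched and missing cross-sections with a number of operations linear in the number $N$ of channels of the model. It also returns the matched compressed topologies, with exact weights, in polynomial time. Mass and invisible compression are included, partial compressions are allowed, and every cascade is counted once. For $n$ particles and a database with $K$ nodes, the matched cross-sections cost $2^{O(K)}N$ operations, which improves to $2^{O(\sqrt{K\log n})}N$ for the standard compressions. Both exponents are optimal under the exponential time hypothesis. We illustrate the method with excited dark states in a two-mediator dark matter model.

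## 1 Introduction

Most LHC searches report their results for simplified models, and a full theory can be tested by expressing its signal in those terms. SModelS [1–4] automates this. It expands a model beyond the Standard Model (BSM) into simplified model (SMS) topologies, removes soft and invisible decays by *compression*, and compares the outcome with a database. In version 3, Altakach et al. [4] described topologies by rooted trees, which freed the tool from the requirement of a $\mathcal Z_2$ symmetry.

The expansion is explicit. To keep it manageable, topologies with a weight below a parameter $\sigma_{\rm cut}$ (`sigmacut`) are discarded [2, 5]. Version 3.2 accelerates the expansion with a depth-first search [5]. However, many topologies of negligible weight can compress to one topology of large weight, and no order of traversal avoids this. The alternative of decomposing Monte Carlo events [2] replaces the cut by a statistical error.

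In this paper we compute the predictions without carrying out the expansion. The gains over explicit decomposition are as follows.

- **No truncation.** The matched and missing cross-sections are obtained exactly in $O(N)$ operations, and the input needed for efficiency and upper limit maps in polynomial time (Theorem 1). An explicit list may need $2^{2^{\Omega(N)}}$ entries to recover half of the signal (Proposition 1).
- **Larger coverage.** A cascade is found whenever any sequence of compression steps brings it into a form contained in the database. It is counted once even if the matching is not unique, a possibility noted in [4].
- **Optimal scaling.** We determine the dependence on the size of the database up to a constant in the exponent (Theorems 2 and 3).

Several ingredients come from computer science. Match sets are due to Hoffmann and O'Donnell [6], the sum over trees is a form of the inside algorithm [7], and listing by a pruned search is classical [8]. The closest earlier work is that of Cohen, Kimelfeld and Sagiv [9] and of Benedikt et al. [10], who evaluate tree automata and queries on probabilistic XML documents. Hardness results for related problems on random trees and words are given in [11, 12]. Our contributions are the finite-state description of SMS compression, the resulting cut-free predictions, and the square-root exponent with its matching lower bound. All results are analytic: we have not implemented the algorithm and report no timings.

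Section 2 defines the problem and quantifies the effect of the cut. Section 3 presents the algorithm, and Section 4 treats large databases. Section 5 contains the physics application, and Section 6 our conclusions. Proofs concerning compression, lower bounds and rounding errors are collected in Appendices A–C.

## 2 Graph-Based Cascades and Their Compression

### 2.1 Input model and database

We keep the physical assumptions of [4]: production is described by cross-sections, and decays by widths and branching ratios. The model has $n$ particles, among which we count the Standard Model (SM) final states and the primary vertex PV. It is specified by $N\ge n$ *channels*

$$c:\ X\to Y_1\cdots Y_r,\qquad 0\le r\le\Delta,$$

with weights $b_c>0$. The maximal multiplicity $\Delta$ is a constant throughout.

- For $X={\rm PV}$, $b_c$ is a cross-section. For a decay it is a branching ratio.
- SM particles and stable BSM particles have a single channel, with $r=0$ and $b_c=1$. A metastable particle may have such a channel in addition to its decays. The algorithm does not require normalised weights.
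- BSM daughters are lighter than their BSM mother, so there are no cycles.

A *cascade* of $X$ consists of a channel $c$ of $X$ and a cascade $t_i$ of each daughter. We write

$$t=X[t_1,\dots,t_r],\qquad w(t)=b_c\prod_i w(t_i). \tag{2.1}$$

The daughters are kept in the order in which the channel lists them. The weight of an SMS topology is the sum of $w(t)$ over the cascades of PV which give the same unordered tree. This supplies all combinatorial factors.

The database $\mathcal D$ is a set of rooted trees with $K$ nodes in total. Each node $u$ has a set $\Lambda(u)$ of allowed particles, such as `jet`, `MET` or `anyBSM`. These sets may overlap, and may impose windows on masses and widths. The roots allow only PV.

A tree $\tau$ *matches* $u$ if there is an isomorphism of unordered rooted trees, from $\tau$ onto the subtree at $u$, which places every particle on a node that allows it. It matches a topology if it matches its root. This is the criterion of Section 2.2 of [4].

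### 2.2 Compression

We formalise the two compressions of [2, 5] as follows. A decay of a BSM particle $X$ is *soft* if it is prompt, has exactly one BSM daughter $Y$, and $m_X-m_Y<\delta$ for a given threshold $\delta$. A BSM particle is *collapsible* if it is prompt or invisible. For each BSM particle $X$ we introduce an effective invisible BSM particle $\bar X$ of mass $m_X$. The total number of particle labels is then $\nu\le 2n$.

There are two elementary steps:

1. Replace the subtree at a soft decay by the subtree of its BSM daughter.
2. If a collapsible $X$ decays only to invisible leaves, replace its subtree by the leaf $\bar X$.

Let $C(t)$ be the set of trees obtainable from $t$ by any sequence of steps, including $t$ itself. We call its elements *partial compressions*.

Full mass compression $M$ applies step 1 wherever possible, from the root downwards. Full invisible compression $I$ applies step 2 wherever possible, from the leaves upwards. Applying $M$ and $I$ repeatedly gives only six *standard forms* $gt\in C(t)$, with

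$$g\in G=\{1,\ M,\ I,\ IM,\ MI,\ IMI\}. \tag{2.2}$$

This and the following lemma are proved in Appendix A.

Consider $t=X[t_1,\dots,t_r]$. If its first decay is soft, let $t_j$ be the BSM daughter. Call $t$ *$g$-dark* if $r\ge1$, $X$ is collapsible, and every $gt_i$ is an invisible leaf.

**Lemma 1.** *The tree $gt$ is given by the first applicable rule in the table below. If none applies, $gt=X[gt_1,\dots,gt_r]$.*

| $g$ | first rule | second rule | third rule |
|---|---|---|---|
| $1$ | | | |
| $M$ | soft: $Mt_j$ | | |
| $I$ | $I$-dark: $\bar X$ | | |
| $IM$ | soft: $IMt_j$ | $IM$-dark: $\bar X$ | |
| $MI$ | $I$-dark: $\bar X$ | soft: $MIt_j$ | |
| $IMI$ | $I$-dark: $\bar X$ | soft: $IMIt_j$ | $IMI$-dark: $\bar X$ |

*Moreover, $C(t)$ is the union of*

- *the trees $X[\tau_1,\dots,\tau_r]$ with $\tau_i\in C(t_i)$;*
- *$C(t_j)$, if the first decay is soft;*
- *$\{\bar X\}$, if $r\ge1$, $X$ is collapsible and every $C(t_i)$ contains an invisible leaf.*

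### 2.3 Cost of an explicit decomposition

Without a $\mathcal Z_2$ symmetry, a BSM particle can have several unstable daughters. The number of topologies can then be squared at each level of the spectrum.

**Proposition 1.** *For each $h\ge1$ there is a model with $N=O(h)$ and total cross-section $\sigma$ in which all cascades compress to the same jets plus missing energy topology, while each uncompressed topology has weight at most*

$$2^{\,3-2^{h+1}}\,\sigma. \tag{2.3}$$

*A list containing half of the signal therefore has at least $2^{\,2^{h+1}-4}$ entries.*

*Proof.* Produce a pair $\tilde q\tilde q$, with $\tilde q\to qX_h^0$. For $1\le k\le h$ and $a\in\{0,1\}$, let $X_k^a$ decay to $X_{k-1}^0X_{k-1}^0$, $X_{k-1}^0X_{k-1}^1$ and $X_{k-1}^1X_{k-1}^1$ with branching ratios $\frac14,\frac12,\frac14$. All $X$ states are invisible, with distinct masses which allow these decays. Under $I$, each branch becomes $\tilde q\to q\bar X_h^0$.

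Let $p_k$ be the largest weight of an unordered tree starting at level $k$. A channel with identical daughters gives a combinatorial factor of at most two, so $p_k\le p_{k-1}^2/2$. Since $p_0=1$, we have $p_h\le2^{1-2^h}$. A complete topology has weight at most $2\sigma p_h^2$, which gives (2.3). ∎

For $h=4$ the model has nine dark states, and half of the signal requires at least $2^{28}$ topologies. A cut of $0.005$ fb removes all of them for any $\sigma<2.6$ nb. The proposition applies to every method which forms the uncompressed topologies one at a time.

## 3 New Cut-Free Theory Predictions

### 3.1 Match sets

The idea is to retain, for each subtree, only the information which the database can use. Add to the database an isolated leaf $\iota$ which allows all invisible particles. The *match set* $\mu(\tau)$ is the set of nodes matched by $\tau$. In particular, $\iota\in\mu(\tau)$ exactly when $\tau$ is an invisible leaf.

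By the definition of matching,

$$\mu\big(X[\tau_1,\dots,\tau_r]\big)=F_X\big(\mu(\tau_1),\dots,\mu(\tau_r)\big). \tag{3.1}$$

Here $F_X(A_1,\dots,A_r)$ is the set of nodes $u$ such that $X\in\Lambda(u)$ and $u$ has exactly $r$ daughters, which can be ordered so that the $i$-th lies in $A_i$. Equation (3.1) records whether a matching exists, and is insensitive to how many there are.

Define the *state* of a cascade by

$$q(t)=\Big(\big(\mu(gt)\big)_{g\in G},\ \mu_*(t)\Big),\qquad \mu_*(t)=\bigcup_{\tau\in C(t)}\mu(\tau). \tag{3.2}$$

**Lemma 2.** *For each channel $c$ there is a function $\Phi_c$, computable in $O(K)$ operations, such that every cascade starting with $c$ satisfies $q(t)=\Phi_c(q(t_1),\dots,q(t_r))$. The first six components of $q(t)$ depend only on the first six components of the $q(t_i)$.*

*Proof.* Softness and collapsibility depend only on $c$. Whether $t$ is $g$-dark is then decided by testing $\iota\in\mu(gt_i)$. Lemma 1 thus selects one of the expressions $\mu(\bar X)$, $\mu(gt_j)$ or $F_X(\mu(gt_1),\dots,\mu(gt_r))$ for $\mu(gt)$.

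For $\mu_*$, the partial compressions of different daughters can be chosen independently. The first family in Lemma 1 therefore contributes $F_X(\mu_*(t_1),\dots,\mu_*(t_r))$. The second contributes $\mu_*(t_j)$ if the decay is soft. The third contributes $\mu(\bar X)$ if $r\ge1$, $X$ is collapsible and $\iota\in\mu_*(t_i)$ for all $i$.

Finally, $F_X$ is evaluated by trying at most $\Delta!$ orderings at each node. ∎

### 3.2 Summing over cascades

Let $W_X(q)$ be the total weight of the cascades of $X$ with state $q$. Group these cascades by their first channel and by the states of their daughters. Equation (2.1) and Lemma 2 give

$$W_X(q)=\sum_{c:\,X\to Y_1\cdots Y_r} b_c\sum_{\substack{q_1,\dots,q_r\\ \Phi_c(q_1,\dots,q_r)=q}}\ \prod_{i=1}^r W_{Y_i}(q_i). \tag{3.3}$$

Each cascade enters exactly one term. The algorithm evaluates (3.3) for daughters before mothers, ending with PV, and stores only states of non-zero weight. If no particle has more than $Q$ such states, the cost is

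$$O(NKQ^\Delta). \tag{3.4}$$

We count arithmetic and elementary table operations. Appendix C shows that arithmetic with polynomially many digits is sufficient for any prescribed relative accuracy.

### 3.3 Matched topologies and signal yields

Efficiency and upper limit maps depend on the masses and widths in the matched topology. We therefore also need the distribution of the particles which appear in it.

Number the topologies of $\mathcal D$, the nodes $u_1,u_2,\dots$ of each topology, and the particle labels. A matching of $\tau$ to $P\in\mathcal D$ defines a *witness* $(P;x_1,x_2,\dots)$, where $x_i$ is the particle placed on $u_i$. The witness determines $\tau$ as an unordered tree. We order witnesses lexicographically.

The *record* of a cascade $t$ of PV has seven entries. These are the first witness of each standard form $gt$, and the first witness among all trees in $C(t)$. An entry is empty if there is no witness. Every cascade has exactly one record, and the weight of a record is the total weight of its cascades. If the largest topology has $k$ nodes, the number $R$ of records which occur satisfies

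$$R\le\big(1+|\mathcal D|\,\nu^k\big)^7. \tag{3.5}$$

It is also at most the number of cascades.

**Theorem 1.** *Fix the database. For any input model:*

*(a) The total weight of the cascades satisfying any given Boolean combination of the statements "$gt$ matches $P$" and "some tree in $C(t)$ matches $P$" can be computed in $O(N)$ operations. This includes the matched and the missing cross-sections.*

*(b) All records and their exact weights can be computed in $O(RN\log n)$ operations, which is polynomial in $N$.*

*Proof.* (a) Each statement is decided by $q(t)$. There are at most $2^{7(K+1)}$ states, independently of the model. We evaluate (3.3) and add up the appropriate values of $W_{\rm PV}(q)$. The cost follows from (3.4).

(b) We construct a search tree which determines the seven entries in turn. For each entry, it first branches on the topology $P$ or the empty value. It then determines $x_1,x_2,\dots$ by repeatedly halving an interval of labels. The children of a search node partition its cascades. The search tree has bounded branching and depth $O(\log n)$, and its leaves are records.

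We claim that the weight of any search node can be found using (a). Fix an entry, a topology $P$ and labels $x_1,\dots,x_{j-1}$. Let $E(a)$ state that there is a witness for this entry which either belongs to an earlier topology, or belongs to $P$ and has its first $j$ labels lexicographically below $(x_1,\dots,x_{j-1},a)$.

The statement $E(a)$ is a disjunction of matches to the earlier topologies and to $j$ modified copies of $P$. In the $i$-th copy, the nodes $u_1,\dots,u_{i-1}$ are further restricted to the labels $x_1,\dots,x_{i-1}$. The node $u_i$ is further restricted to labels below $x_i$, where $x_j=a$.

The first witness belongs to $P$, begins with $x_1,\dots,x_{j-1}$ and has $a\le x_j<a'$ exactly when $E(a')$ holds and $E(a)$ fails. A fully determined entry is a special case of this condition, and an empty entry is the absence of any match. Every search node is therefore a Boolean combination of matches to a database with at most $K+14k^2$ nodes. By (a), its weight costs $O(N)$ operations.

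We expand only nodes of positive weight. Each of them lies on the path to one of the $R$ records, so $O(R\log n)$ weights are evaluated. ∎

If only the standard forms are wanted, there is a simpler one-pass variant. One stores the tree $gt$ itself in the state whenever $\mu(gt)$ is non-empty. This information propagates through Lemma 1, because a tree with a non-empty match set has daughters with non-empty match sets. For a fixed database there are polynomially many such states, so (3.4) is again polynomial.

#### Efficiency maps

Let $\epsilon(\tau)\ge0$ be the efficiency in a signal region, with $\epsilon(\tau)=0$ for unmatched trees. It may depend arbitrarily on the masses and widths in $\tau$. If $\tau$ has inequivalent matchings, one can take the smallest of their efficiencies, which removes any dependence on ordering. The fiducial cross-section is

$$\sigma_{\rm fid}=\sum_{\text{records }\rho}w(\rho)\,\max_{\tau\in\rho}\epsilon(\tau), \tag{3.6}$$

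where the maximum is zero if all entries are empty.

Consider any procedure which retains some of the cascades and counts each at most once, through one of its standard forms. Its prediction is at most (3.6), since the inequality holds cascade by cascade. If the seventh entry is omitted, (3.6) is exactly the $\sigma_{\rm cut}\to0$ limit of the procedure which always chooses the most efficient standard form.

The seventh entry is the first matching partial compression, which need not be the most efficient one. For maps which are constant on finitely many boxes of masses and widths, the optimum over all of $C(t)$ follows from Theorem 1(a), by treating each box as a separate topology.

#### Upper limits

The weight with which a matched topology occurs as a standard form is the sum over the records which contain it among their first six entries. The records also give the overlap between any two such topologies. They can therefore be summed or clustered without double counting.

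## 4 Dependence on the Size of the Database

The constants in Theorem 1 grow with the database. The next theorem bounds this growth for the matched and missing cross-sections.

**Theorem 2.** *The quantities in Theorem 1(a) can be computed with the following numbers of operations:*

*(a) $2^{O(K)}N$ in general;*

*(b) $2^{O(\min\{K,\sqrt{K\log n}\})}N$ if only standard forms are involved;*

*(c) $N\,(n+2^\ell K)^{O(1)}$ if only standard forms are involved and the database is a single topology, in which at most $\ell$ non-leaf nodes have only leaves as daughters.*

*Proof.* Part (a) follows from (3.4) with $Q\le2^{7(K+1)}$.

For (b) and (c) we drop $\mu_*$, as Lemma 2 permits. Then $Q\le S^6$, where $S$ is the number of sets of the form $\mu(\tau)$. All nodes in $\mu(\tau)$ have subtrees of the same shape as $\tau$. In the language of [4], they have the same canonical name.

Suppose that a shape $\kappa$ has $s_\kappa$ nodes and occurs at $f_\kappa$ nodes of the database. Distinct subtrees of equal size are disjoint. Including $\iota$, this gives

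$$f_\kappa s_\kappa\le K+1. \tag{4.1}$$

The match sets of shape $\kappa$ can be counted in two ways. They are subsets of a set with $f_\kappa$ elements. They are also determined by a labelling of the $s_\kappa$ nodes of the shape. Hence

$$S\le1+\sum_\kappa\min\{2^{f_\kappa},\ \nu^{s_\kappa}\}\le1+(K+1)\,2^{\sqrt{(K+1)\log_2\nu}}. \tag{4.2}$$

The second inequality uses $\min\{x,y\}\le\sqrt{xy}$ in the exponent, together with (4.1). Combining (4.2) with (3.4) and part (a) proves (b).

For (c), the one-node shape contributes at most $\nu$ to the sum in (4.2). Every larger subtree contains one of the $\ell$ special nodes, and disjoint subtrees contain different ones. Thus $f_\kappa\le\ell$ for all other shapes, and $S\le1+\nu+2^\ell K$. ∎

A two-branch $\mathcal Z_2$ topology has $\ell\le2$. Its matched cross-section is therefore computable in polynomial time even when the length of the topology is part of the input. This changes for general topologies.

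**Theorem 3.** *Consider models with only two-body decays, and let the database be part of the input.*

*(a) Computing the matched cross-section is #P-hard, even for a single topology and for models in which no compression step applies.*

*(b) Assume the exponential time hypothesis (ETH). In the same setting, no algorithm decides whether the missing cross-section vanishes in time $2^{o(K)}N^{O(1)}$ or $2^{o(\sqrt{K\log n})}N^{O(1)}$.*

*(c) Assume the ETH. If partial compressions are allowed, no algorithm decides this in time $2^{o(K+N)}$.*

The proof is given in Appendix B. The decision problem can be solved by running (3.3) in Boolean arithmetic, so these lower bounds compare directly with Theorem 2. Parts (a) and (b) of that theorem are optimal up to the constants in their exponents, and the square root cannot be extended to partial compressions.

## 5 Physics Application: Excited Dark States in the 2MDM Model

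### 5.1 Monojet signal

The two-mediator dark matter (2MDM) model studied in [4] is constrained by missing energy searches through the topology

`(PV > Zp(1)), (Zp(1) > MET,MET)`.

We replace its dark fermion by an arbitrary spectrum of states below the $Z'$, each of which is stable or decays promptly. Let $p_X$ be the probability that a cascade of $X$ can be compressed to an invisible leaf. For final-state particles, $p_X=1$ if $X$ is invisible and $p_X=0$ otherwise. For unstable states, Lemma 1 gives

$$p_X=\sum_{c\ \rm soft}b_c\,p_{Y_c}+\sum_{c\ \rm not\ soft}b_c\prod_i p_{Y_i}, \tag{5.1}$$

where $Y_c$ is the BSM daughter of a soft channel. The matched cross-section is

$$\sigma(pp\to Z')\sum_{Z'\to YY'}{\rm BR}(Z'\to YY')\,p_Y\,p_{Y'}. \tag{5.2}$$

For this topology, the whole computation is thus a single pass through the decay table with one number per particle.

### 5.2 Two examples

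As a reference we use the point $m_{Z'}=1754$ GeV, $m_\chi=187$ GeV, $g_q=0.25$, $g_\chi=\sqrt2$. It is excluded in [4] by the combination of the ATLAS multijet and CMS monojet searches, with a ratio of signal to upper limit $r_{\rm obs}=1.38$.

Let $W_0$ denote its value of $\sigma\times{\rm BR}(Z'\to\chi\chi)$. In both examples we keep $W_0$ and the mass and width of the $Z'$ unchanged. The decay tables are illustrative inputs and are not derived from a Lagrangian.

#### A compressed spectrum

Take states $\chi_0,\dots,\chi_6$ with $m_{\chi_0}=187$ GeV and spacing $0.5$ GeV, and set $\delta=5$ GeV. The $Z'$ decays to $\chi_6\chi_6$. Each $\chi_k$ with $k\ge1$ decays promptly to $\chi_{k-1}$ plus $\gamma$, $e^+e^-$, $\mu^+\mu^-$ or $q\bar q$, with equal probabilities.

There are $4^{12}$ cascades of equal weight, and at most two give the same topology. Every topology therefore has weight at most $2^{-23}W_0$. For $W_0<41$ pb, a bound far above the production rate of such a $Z'$, a cut of $0.005$ fb removes them all. An explicit decomposition then finds no missing energy signal.

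In contrast, (5.1) gives $p_{\chi_k}=1$. Every cascade has $Mt={\rm PV}[Z'[\chi_0,\chi_0]]$, so the reference topology is recovered with weight $W_0$. The point is excluded with the value $r_{\rm obs}=1.38$ of [4].

#### An invisible de-excitation

Now let $Z'\to\chi_1\chi_1$ with $m_{\chi_1}=187$ GeV, followed by $\chi_1\to\chi_0\nu\bar\nu$ with a mass gap larger than $\delta$. The only standard forms are $t$ itself and ${\rm PV}[\bar Z']$, in which the mediator has also been collapsed. Neither matches the monojet topology, whatever the value of $\sigma_{\rm cut}$.

The partial compression ${\rm PV}[Z'[\bar\chi_1,\bar\chi_1]]$ does match, and appears as the seventh entry of the record. Its weight and masses are those of the reference point, so again $r_{\rm obs}=1.38$.

## 6 Conclusions

The graph description of [4] admits arbitrary decay trees, but evaluating it by explicit decomposition can require doubly exponentially many topologies. A minimum weight hides this cost and can turn an excluded point into an apparently allowed one.

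We have shown that the cut is unnecessary. Compression and matching depend on a finite state attached to each subtree, and the weights of these states obey the recursion (3.3). For a fixed database, this gives exact matched and missing cross-sections in a linear number of operations, and the matched topologies in polynomial time. It also covers partial compressions without double counting. Under the ETH, the exponents which govern the cost of the matched cross-sections cannot be improved beyond constant factors.

The results are exact within the simplified model approximation and the compression rules of Section 2.2. They do not test the kinematic assumptions behind that approximation. The worst-case constants are large, although only states which actually occur are stored and each analysis can be treated separately. How much time is saved in typical parameter scans remains to be measured with an implementation.

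## A More Details on Compression

The definitions of $M$ and $I$ in Section 2.2 are, in recursive form, the rows $M$ and $I$ of the table in Lemma 1. We use two observations.

1. No step changes whether the root of a subtree is SM or BSM, and no step increases its mass.
2. Step 2 preserves the mass of the root.

By the first observation, compressing the daughters cannot make a decay soft. Induction then shows that $Mt$ has no soft decays. The map $I$ creates none, and $M$ fixes every tree without soft decays. Hence $MM=M$ and $MIM=IM$.

We also have $II=I$. If $It=\bar X$, this is immediate. Otherwise $It=X[It_1,\dots,It_r]$. By induction its daughters are fixed by $I$, and it is not $I$-dark because $t$ is not. These three relations reduce any word in $M$ and $I$ to an alternating word which does not contain $MIM$. The six such words are those in (2.2).

*Proof of Lemma 1.* For $IM$, a soft first decay gives $Mt=Mt_j$, and therefore $IMt=IMt_j$. Otherwise $Mt=X[Mt_1,\dots,Mt_r]$, and the recursion for $I$ gives the remaining cases.

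For $MI$ and $IMI$, an $I$-dark tree has $It=\bar X$, which is fixed by both maps. Otherwise $It=X[It_1,\dots,It_r]$. By the two observations, the first decay of this tree is soft exactly when that of $t$ is. Applying the row $M$ or $IM$ to it gives the row $MI$ or $IMI$.

It remains to describe $C(t)$. The first family is reached by compressing the daughters. The second is reached by applying step 1 at the root and then continuing. The third is reached by compressing all daughters to invisible leaves and applying step 2.

Conversely, consider any sequence of steps. Until a step is applied at the root, the tree is $X[\tau_1,\dots,\tau_r]$ with $\tau_i\in C(t_i)$. If the first step at the root is step 2, the result is $\bar X$, the third condition holds, and no further step is possible. If it is step 1, the first observation shows that the first decay of $t$ was already soft. The result is $\tau_j\in C(t_j)$, and all later trees remain in $C(t_j)$. ∎

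## B Proof of the Lower Bounds

Counting the satisfying assignments of a 3-CNF formula is #P-hard [13]. We also use the following consequence of the ETH and the sparsification lemma [14, 15]. There is a constant $c_0>0$ such that satisfiability of 3-CNF formulas with $v$ variables and $m$ clauses cannot be decided in time $O(2^{c_0z})$, where $z=v+m$.

We may assume that no clause contains a variable twice. By repeating clauses, which at most doubles their number, we may also take $m=2^d$.

### The model

Choose an integer $\beta\ge1$ and divide the variables into $s=\lceil v/\beta\rceil$ blocks of size at most $\beta$. Introduce a stable particle $A_{i,a}$ for every assignment $a$ of block $i$, and stable particles $J$, $C_{s+1}$ and $B_{s+1}$. For $1\le i\le s$, define the decays

$$C_i\to A_{i,a}\,C_{i+1},\qquad B_i\to J\,B_{i+1},$$

where all $a$ are equally likely. The chain starting at $C_1$ thus encodes a uniformly random assignment.

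Set $U_0=C_1$ and $V_0=B_1$, and for $1\le k\le d$ let

$$U_k\to U_{k-1}V_{k-1},\qquad V_k\to V_{k-1}V_{k-1}.$$

Finally, produce $U_d$ with unit cross-section. Every cascade is a complete binary tree carrying $m$ chains, exactly one of which is a $C$ chain.

All particles are visible BSM states, with masses chosen from the bottom up to allow the decays. There are no soft decays and no invisible leaves, so no compression step applies.

### The topology

The topology $P$ has the same shape as the cascades, with one chain assigned to each clause. Its non-leaf nodes below the root allow any BSM particle. The last node of each chain allows $C_{s+1}$ and $B_{s+1}$.

In the chain for clause $j$, the $i$-th side leaf allows $J$. It also allows those $A_{i,a}$ for which $a$ falsifies every literal of clause $j$ in block $i$. A $B$ chain then matches every chain of $P$. The $C$ chain matches chain $j$ exactly when its assignment falsifies clause $j$.

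Any isomorphism preserves depth and therefore maps chains to chains. Conversely, the automorphisms of a complete binary tree can move the $C$ chain to any of the $m$ positions. A cascade thus matches $P$ exactly when its assignment falsifies at least one clause. Consequently

$$\sigma_{\rm missing}=2^{-v}\,\#\{\text{satisfying assignments}\}, \tag{B.1}$$

and the matched cross-section is $1-\sigma_{\rm missing}$. The size of the instance is

$$K=m(2s+2),\qquad n\le N=O(s\,2^\beta+\log m). \tag{B.2}$$

### Proof of Theorem 3

For (a), take $\beta=1$. The instance has polynomial size, and (B.1) gives the reduction.

For (b), first take $\beta=\lceil\log_2z\rceil$. Then $K=O(z^2/\log z)$ and $N=z^{O(1)}$, so $\sqrt{K\log n}=O(z)$. An algorithm with running time $2^{o(\sqrt{K\log n})}N^{O(1)}$ would decide satisfiability in time $2^{o(z)}$, contradicting the ETH.

Next, suppose that an algorithm runs in time $2^{o(K)}N^\alpha$. Take $\beta=\lceil\eta z\rceil$, with a constant $\eta>0$ such that $(\alpha+1)\eta<c_0$. Then $K=O(z)$ and $N=O(2^{\eta z})$. Constructing and solving the instance takes time $2^{(\alpha+1)\eta z+o(z)}$, which is again a contradiction.

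For (c), we use a different model, with particles $X_{i,a}$ for $1\le i\le v$ and $a\in\{0,1\}$, and a stable BSM particle $X_{\rm end}$. Produce $X_{1,0}$ and $X_{1,1}$ with equal cross-sections. Let $X_{i,a}\to X_{i+1,a'}\gamma$ with probability $\frac12$ for each $a'$, and let $X_{v,a}\to X_{\rm end}\gamma$. Choose the masses so that all decays are soft.

A cascade encodes an assignment. Its partial compressions retain an arbitrary subsequence of the $X_{i,a}$, each with its photon, followed by $X_{\rm end}$. For each clause, put in the database the chain of at most three $X_{i,a}$ which falsify its literals, in increasing order of $i$, with their photons and $X_{\rm end}$.

A cascade has a matching partial compression exactly when it falsifies a clause. Hence the missing cross-section vanishes exactly when the formula is unsatisfiable. Since $K+N=O(z)$, part (c) follows. ∎

## C Rounding Errors

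Exact rational weights can have exponentially many digits, as in Proposition 1. This causes no numerical difficulty, because the algorithm only adds and multiplies non-negative numbers.

Consider one evaluation of (3.3) with unit round-off $\varepsilon$ and at most $T$ roundings, including those of the input and of the final sum over states. Take $\Delta\ge2$. Let $E_h$ bound the number of rounding factors $1+\theta$, $|\theta|\le\varepsilon$, in any term of $W_X(q)$, for particles $X$ whose cascades have depth at most $h$. Then

$$E_0\le T,\qquad E_h\le\Delta E_{h-1}+T.$$

The depth is less than $n$, so each term of the final result carries at most $E=T\Delta^{n+1}$ factors. Since all terms are non-negative, the relative error is at most $(1+\varepsilon)^E-1\le2\varepsilon E$ whenever $\varepsilon E\le1$.

A relative accuracy $\eta$ therefore requires a mantissa of $O(n+\log(T/\eta))$ bits. A cascade has at most $\Delta^{n+1}$ nodes, so exponents of polynomial length avoid overflow and underflow. A computed weight then vanishes exactly when the true weight does, and the pruning in Theorem 1(b) is unaffected by rounding.
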